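\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Arithmetic product theorems on arbitrary compact sets]{Arithmetic product theorems on arbitrary compact sets: a metric dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Wang and Zhu have shown that if $E\subset\R$ is a non-singleton self-similar set of uniqueness, then $F\cdot E$ is an $M_0$-set for every uncountable compact set $F$. We determine exactly which compact sets have this property together with all their $C^1$-diffeomorphic images. The answer is given by a bi-Lipschitz invariant $\rho(E)\in[0,1]$. If $E$ is not a countable union of compact sets with $\rho>0$, then $F\cdot\phi(E)$ is an $M_0$-set for every uncountable compact $F$ and every bi-Lipschitz map $\phi$. Otherwise $F\cdot\phi(E)$ carries no Rajchman measure for a generic $F$ and a generic $C^1$ diffeomorphism $\phi$. Moreover, the infimum of $\limsup|\widehat\nu|$ over the probability measures $\nu$ on $F\cdot\phi(E)$ is at most $\rho(E)$, with equality generically. As applications, we obtain the product theorem for all uniformly perfect sets, for all self-affine sets in $\R^d$ not contained in a hyperplane, and for homogeneous Moran sets with arbitrary bases and arbitrary digit sets of density bounded below.
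\end{abstract}

\subjclass[2020]{Primary 42A63, 42A38, 28A80.}
\maketitle

\section{Introduction}
A Borel probability measure $\mu$ on $\R^d$ is a \textit{Rajchman measure} if
\[\widehat\mu(u)=\int e^{-2\pi i\langle u,x\rangle}\,d\mu(x)\to0\qquad(|u|\to\infty).\]
A compact set is an \textit{$M_0$-set} if it carries such a measure, and a \textit{$U_0$-set} if it does not. These classes come from the uniqueness problem for trigonometric series: every compact set of uniqueness ($U$-set) on the line is a $U_0$-set. The classical theory can be found in Kechris and Louveau \cite{KL}.

This paper concerns the \textit{arithmetic product} $F\cdot E=\{sx:s\in F,\ x\in E\}$, where $F\subset\R$. A product of two $U$-sets may be an $M_0$-set. For instance, the Fourier decay theorem of Orponen, de Saxc\'e and Shmerkin \cite{OSS} shows that $F\cdot E$ is an $M_0$-set whenever $\dim_HE+\dim_HF>1$. For certain sets $E$, no assumption on the dimension of $F$ is needed. We say that a compact set $E$ has the \textit{product property} if $F\cdot E$ is an $M_0$-set for every uncountable compact set $F\subset\R$.

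\begin{question}\label{ques}
Which compact sets have the product property?
\end{question}

The sets of uniqueness previously known to have this property are all of an arithmetic nature. We show that the property follows from a purely metric condition, and that no weaker metric condition suffices.

\subsection{The self-similar and uniformly perfect sets}
Kaufman proved in 1993 that the middle-third Cantor set has the product property; see the account in \cite[Subsection 1.3]{FWZ}. Varj\'u and Yu \cite{VY}, following Li and Sahlsten \cite{LS} and Br\'emont \cite{Bre}, classified the self-similar $U$-sets on the line in terms of Pisot numbers. Using this classification, Fu, Wang and Zhu obtained the following theorem, for systems with positive contraction ratios.

\begin{theorem}[Fu, Wang and Zhu {\cite[Theorem 1.4]{FWZ}}]\label{thm:FWZ}
Suppose that $E\subset\R$ is a self-similar $U$-set with more than one point. For a compact set $F\subset\R$, the product $F\cdot E$ is an $M_0$-set precisely when $F$ is uncountable.
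\end{theorem}

Their proof, like Kaufman's, produces a measure $\mu$ on $E$ with the \textit{two-scale estimate}
\begin{equation}\label{eq:two-scale}
\lim_{|u|\to\infty}\widehat\mu(u)\widehat\mu(\tau u)=0\qquad\text{for all but countably many }\tau\in\R.
\end{equation}
The exceptional set is contained in a number field.

Without arithmetic structure, the closest results are the flattening theorems of Rossi and Shmerkin \cite{RS} and Khalil \cite{Kh}; see also \cite{BKS}. For a uniformly non-concentrated measure $\mu$ and any $\epsilon>0$, they give a power decay of $\widehat\mu$ on $[-T,T]$ outside $O(T^\epsilon)$ unit intervals. This handles the products $F\cdot E$ with $\dim_HF>0$, but not those with $\dim_HF=0$. The natural class of sets in that theory is the following. A compact set $E\subset\R$ with more than one point is \textit{uniformly perfect} if there is $c\in(0,1]$ such that, for all $x\in E$ and $0<r\le\diam E$, some $y\in E$ satisfies $cr\le|x-y|\le r$.

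\subsection{The homogeneous Moran sets}
Given integers $m_k\ge2$ and digit sets $D_k\subset\{0,\ldots,m_k-1\}$ with $\#D_k\ge2$, put $Q_0=1$, $Q_k=m_1\cdots m_k$ and
\begin{equation}\label{eq:moran}
K=\Bigl\{\sum_{k\ge1}\frac{d_k}{Q_k}:d_k\in D_k\Bigr\}.
\end{equation}
By \cite[Theorem 1.6]{FWZ}, $K$ has the product property if $\sup_km_k<\infty$. If $m_k\to\infty$ and $D_k=\{0,\ldots,N_k-1\}$, then by \cite[Theorem 1.8]{FWZ} it has the property exactly when $\inf_kN_k/m_k>0$. In particular, even $\dim_HK=1$ is not sufficient. The case of unbounded bases and general digit sets is left open in \cite[Question 5.4]{FWZ}.

\subsection{Main results}
We say that $A\subset\R$ \textit{omits} an interval $(a,b)$ if $|x-y|\notin(a,b)$ for all $x,y\in A$. When $2a<b$, this means that $A$ is a union of clusters of diameter at most $a$ with mutual distances at least $b$. Let $\PP(S)$ denote the set of Borel probability measures on $S$.

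\begin{definition}\label{def:rho}
For $\mu\in\PP(\R)$ and $0<\varepsilon<1$, let
\[\Omega_\mu(\varepsilon)=\sup\{\mu(A):A\text{ is closed and omits }(\varepsilon r,r)\text{ for some }0<r\le1\}.\]
This is non-decreasing in $\varepsilon$. The \textit{clustering constants} of $\mu$ and of a nonempty compact set $E$ are
\[\rho(\mu)=\lim_{\varepsilon\to0}\Omega_\mu(\varepsilon),\qquad \rho(E)=\inf_{\mu\in\PP(E)}\rho(\mu).\]
We call $E$ \textit{lacunary} if $\rho(E)>0$, and \textit{$\sigma$-lacunary} if it is a countable union of lacunary compact sets.
\end{definition}

Fix a compact interval $J\supset E$ of positive length. Let $\mathcal D=\{\phi\in C^1(J):\phi'>0\}$, with the $C^1$ topology, and let $\mathcal K$ be the space of nonempty compact subsets of $\R$, with the Hausdorff metric. Then $\mathcal D\times\mathcal K$ is a Baire space, and the Cantor sets are residual in $\mathcal K$. Our main theorem answers Question \ref{ques} completely up to a change of variable.

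\begin{theorem}\label{thm:main}
Let $E\subset\R$ be a nonempty compact set.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $E$ is not $\sigma$-lacunary, then $\phi(E)$ has the product property for every bi-Lipschitz map $\phi:E\to\R$. If moreover $E$ is a $U_0$-set, then for every compact $F\subset\R$,
\begin{equation}\label{eq:iff}
F\cdot E\text{ is an }M_0\text{-set}\quad\Longleftrightarrow\quad F\text{ is uncountable}.
\end{equation}
\item If $E$ is $\sigma$-lacunary, then $F\cdot\phi(E)$ is a $U_0$-set for a residual set of pairs $(\phi,F)\in\mathcal D\times\mathcal K$.
\end{enumerate}
Hence $\phi(E)$ has the product property for all $\phi\in\mathcal D$ if and only if $E$ is not $\sigma$-lacunary.
\end{theorem}

Behind this dichotomy is an exact formula. For a measure $\nu$ and a nonempty compact set $S\subset\R$, put
\[R(\nu)=\limsup_{|u|\to\infty}|\widehat\nu(u)|,\qquad R(S)=\inf_{\nu\in\PP(S)}R(\nu).\]

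\begin{theorem}\label{thm:exact}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every non-atomic $\sigma\in\PP(\R)$ and $0<\varepsilon<1$, there is $u_0=u_0(\sigma,\varepsilon)$ such that
\begin{equation}\label{eq:average}
\int|\widehat\mu(su)|\,d\sigma(s)\le\Omega_\mu(\varepsilon)+\varepsilon\qquad(\mu\in\PP(\R),\ |u|\ge u_0).
\end{equation}
Consequently, $R(F\cdot\phi(E))\le\rho(E)$ for every nonempty compact $E$, every uncountable compact $F$ and every bi-Lipschitz $\phi:E\to\R$.
\item For every nonempty compact $E\subset\R$, the equality
\[R(F\cdot\phi(E))=\rho(E)\]
holds for a residual set of pairs $(\phi,F)\in\mathcal D\times\mathcal K$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Sketch of the proofs.} We show that the set of frequencies where $|\widehat\mu|$ exceeds $\Omega_\mu(\varepsilon)+\varepsilon/2$ contains no deep, well-separated binary tree. Every set of large $\sigma$-measure contains such a tree, and \eqref{eq:average} follows. The underlying idea, a gain from strict convexity at each branching, is that of Dolgopyat's method as used by Dyatlov and Jin \cite{DJ} and by Backus, Leng and Tao \cite{BLT}. Here, however, neither measure is assumed to be regular or doubling.

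For the converse, duality gives a weighted cover of $E$ by clustered sets at many scales. Moving clusters onto a lattice by a generic $C^1$ map is Kaufman's functional method \cite{Kau67}. The new difficulty is that an uncontrolled number of scales must be treated by one small perturbation. We overcome it by a stopping-time argument which selects only some of the clusters and gives each of them its own part of the line on which to change the derivative.

\smallskip
Our first application removes the arithmetic from Theorem \ref{thm:FWZ} and extends it to all dimensions. A \textit{self-affine set} is the attractor of finitely many maps $f_i(x)=M_ix+a_i$ on $\R^d$, where each $M_i$ is invertible and $\|M_i\|<1$. No separation condition is imposed.

\begin{theorem}\label{thm:applications}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every uniformly perfect compact set $E\subset\R$ has the product property. If it is a $U_0$-set, then \eqref{eq:iff} holds.
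\item A self-affine set $E\subset\R^d$ has the product property if and only if it is not contained in an affine hyperplane.
\end{enumerate}
\end{theorem}

For Moran sets, the dichotomy can be read off from the digits. If $m_k\ge1/\varepsilon$, put
\[\Omega_k(\varepsilon)=\min_{p\in\PP(D_k)}\max\{p(A):A\subset D_k\text{ omits }(a,a/\varepsilon)\text{ for some }1\le a\le\varepsilon m_k\},\]
and put $\Omega_k(\varepsilon)=0$ otherwise.

\begin{theorem}\label{thm:moran}
Let $K$ be as in \eqref{eq:moran}, with arbitrary bases and digit sets. Then $\phi(K)$ has the product property for all $\phi\in\mathcal D$ if and only if
\begin{equation}\label{eq:digit}
\lim_{\varepsilon\to0}\ \sup_k\Omega_k(\varepsilon)=0.
\end{equation}
Condition \eqref{eq:digit} holds whenever $\inf_k\#D_k/m_k>0$. If \eqref{eq:digit} holds and $K$ is a $U_0$-set, then \eqref{eq:iff} holds with $E=K$.
\end{theorem}

We make three remarks on these results.
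\begin{itemize}
\item Theorem \ref{thm:moran} contains the product theorems for both families of Moran sets in \cite{FWZ}, and gives an answer to the second part of \cite[Question 5.4]{FWZ}. By \cite[Theorem 1.8]{FWZ}, the density bound cannot be relaxed.
\item The two-scale method cannot prove these theorems. Example \ref{ex:two-scale} gives a Moran $U$-set with the product property on which \emph{no} probability measure satisfies \eqref{eq:two-scale}.
\item The map $\phi$ cannot be removed from Theorem \ref{thm:main}(b), since Example \ref{ex:random} gives a lacunary set with the product property. Thus the property is not itself metric, and Theorem \ref{thm:main} identifies the weakest bi-Lipschitz invariant condition that implies it. We do not determine which individual $\sigma$-lacunary sets have it.
\end{itemize}

The paper is arranged as follows. Section \ref{sec:pre} contains elementary facts on $\rho$ and a criterion for $M_0$-sets. Parts (a) of Theorems \ref{thm:main} and \ref{thm:exact} are proved in Section \ref{sec:upper}, and parts (b) in Section \ref{sec:lower}. Sections \ref{sec:affine} and \ref{sec:moran} treat Theorems \ref{thm:applications} and \ref{thm:moran}.

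\subsection{Notation}
We write $e(t)=e^{2\pi it}$ and $\|t\|=\dist(t,\Z)$. The Lebesgue measure of $A$ is $|A|$, and its indicator function is $\one_A$. A set is $\delta$-separated if its distinct points are at distance at least $\delta$. The image of $\sigma\times\mu$ under $(s,x)\mapsto sx$ is denoted by $\sigma\boxtimes\mu$, so that $\widehat{\sigma\boxtimes\mu}(u)=\int\widehat\mu(su)\,d\sigma(s)$.

\section{Preliminaries}\label{sec:pre}
We use two standard facts. Every uncountable compact set contains a nonempty perfect set and carries a non-atomic probability measure. A Rajchman measure $\nu$ has no atoms, and its normalized restriction to a Borel set $B$ of positive measure is again Rajchman; for the latter, approximate $\one_B$ in $L^1(\nu)$ by trigonometric polynomials.

\subsection{The clustering constant}
\begin{lemma}\label{lem:invariance}
Nonempty compact subsets of lacunary sets are lacunary. If $\phi:E\to\R$ is bi-Lipschitz, then $\rho(\phi(E))=\rho(E)$, and $\phi(E)$ is $\sigma$-lacunary if and only if $E$ is.
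\end{lemma}
\begin{proof}
The first assertion is clear from the definition. Let $L\ge1$ be a bi-Lipschitz constant for $\phi$. If $A\subset E$ omits $(\varepsilon r,r)$, then $\phi(A)$ omits $(L\varepsilon r,r/L)$. Hence $\Omega_\mu(\varepsilon)\le\Omega_{\mu\circ\phi^{-1}}(L^2\varepsilon)$ for $\mu\in\PP(E)$ and $\varepsilon<L^{-2}$. The same applies to $\phi^{-1}$, and the other assertions follow.
\end{proof}

\subsection{A criterion for $M_0$-sets}
The next lemma is known from the work of Debs and Saint Raymond \cite{DSR} and of Kechris and Louveau \cite[Chapter VIII]{KL}. We include the short proof.

\begin{lemma}\label{lem:local}
Let $S\subset\R$ be nonempty and compact. If $R(S\cap I)=0$ for every compact interval $I$ whose interior meets $S$, then $S$ is an $M_0$-set.
\end{lemma}
\begin{proof}
The set $\PP_\varepsilon=\{\nu\in\PP(S):R(\nu)<\varepsilon\}$ is convex, and its weak closure contains every Dirac mass on $S$. It is therefore weakly dense in $\PP(S)$. Note that weak convergence in $\PP(S)$ implies locally uniform convergence of Fourier transforms.

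Let $\nu\in\PP_\varepsilon$, and choose $u_0>0$ with $|\widehat\nu(u)|<\varepsilon$ for $|u|\ge u_0$. Choose successively $\nu_i\in\PP_{\varepsilon/2}$ and $u_i>u_{i-1}$ such that
\[|\widehat\nu_i(u)-\widehat\nu(u)|<\varepsilon\quad(|u|\le u_{i-1}),\qquad|\widehat\nu_i(u)|<\varepsilon\quad(|u|\ge u_i).\]
Then $|\widehat\nu_i(u)-\widehat\nu(u)|<2\varepsilon$ unless $u_{i-1}<|u|<u_i$. For $m\ge2/\varepsilon$, the average $\nu'=\frac1m\sum_{i=1}^m\nu_i$ thus lies in $\PP_{\varepsilon/2}$ and satisfies $\|\widehat{\nu'}-\widehat\nu\|_\infty\le3\varepsilon$. Iterating, we obtain measures in $\PP_{2^{-k}}$, $k\ge1$, whose Fourier transforms converge uniformly. Their weak limit is a Rajchman measure on $S$.
\end{proof}

\section{On products with sets that are not $\sigma$-lacunary}\label{sec:upper}
In this section we prove Theorems \ref{thm:exact}(a) and \ref{thm:main}(a).

Fix $0<\eta<1$. An \textit{$\eta$-tree of height $0$} is a set consisting of one real number. An \textit{$\eta$-tree of height $N+1$} is a disjoint union $T=T_0\cup T_1$ of two $\eta$-trees of height $N$ such that
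\[\max\{\diam T_0,\diam T_1\}\le\eta\,\dist(T_0,T_1).\]
A tree of height $N$ has $2^N$ points. Splitting it $k$ times, we obtain a family $\mathcal T_k$ of $2^k$ trees of height $N-k$.

\begin{lemma}\label{lem:tree}
Let $0<\varepsilon<1$, $\eta=\varepsilon^2/24$ and $N\ge4/(\varepsilon\eta^2)$. For every $\mu\in\PP(\R)$ and every $1$-separated $\eta$-tree $T$ of height $N$,
\[\frac1{\#T}\sum_{\xi\in T}|\widehat\mu(\xi)|\le\Omega_\mu(\varepsilon)+\frac\varepsilon2.\]
\end{lemma}
\begin{proof}
Choose $c_\xi\in\mathbb C$ with $|c_\xi|=1$ and $c_\xi\widehat\mu(\xi)=|\widehat\mu(\xi)|$. For $S\in\mathcal T_k$, put
\[f_S(x)=\frac1{\#S}\sum_{\xi\in S}c_\xi e(-\xi x).\]
Then $|f_S|\le1$, and the quantity to be estimated is $\int f_T\,d\mu$. If $k<N$ and $S$ splits as $S_0\cup S_1$, then $f_S=\frac12(f_{S_0}+f_{S_1})$. Put $g_S=\frac12(f_{S_0}-f_{S_1})$. By the parallelogram law,
\[2^{-k}\sum_{S\in\mathcal T_k}|g_S|^2=2^{-k-1}\sum_{S\in\mathcal T_{k+1}}|f_S|^2-2^{-k}\sum_{S\in\mathcal T_k}|f_S|^2.\]
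The sum of these expressions over $0\le k<N$ is at most $1$. So we can fix $k<N$ with
\begin{equation}\label{eq:increment}
2^{-k}\sum_{S\in\mathcal T_k}\int|g_S|^2\,d\mu\le\frac1N.
\end{equation}

For $S\in\mathcal T_k$, consider the closed set
\[A_S=\{x:|g_S(x)|\le\eta,\ |f_S(x)|\ge\varepsilon/4\}.\]
Choose $\xi_i\in S_i$ with $\Delta:=|\xi_0-\xi_1|=\dist(S_0,S_1)\ge1$, and let $r=1/(2\Delta)$. We claim that $A_S$ omits $(\varepsilon r,r)$.

Let $x,y\in A_S$, and suppose that $t=y-x$ satisfies $|t|<r$. Since $\diam S_i\le\eta\Delta$,
\[|f_{S_i}(y)-e(-\xi_it)f_{S_i}(x)|\le2\pi\eta\Delta|t|\le\pi\eta\qquad(i=0,1).\]
On $A_S$ we have $|f_{S_i}-f_S|\le\eta$. Hence $|f_S(y)-e(-\xi_it)f_S(x)|\le6\eta$ for $i=0,1$. Comparing these two inequalities and using $\Delta|t|\le1/2$, we find
\[4\Delta|t|\cdot\frac\varepsilon4\le2|\sin(\pi\Delta t)|\,|f_S(x)|=|e(-\xi_0t)-e(-\xi_1t)|\,|f_S(x)|\le12\eta.\]
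Thus $|t|\le\varepsilon/(2\Delta)=\varepsilon r$, which proves the claim.

By the claim and Chebyshev's inequality,
\[\int|f_S|\,d\mu\le\Omega_\mu(\varepsilon)+\frac\varepsilon4+\frac1{\eta^2}\int|g_S|^2\,d\mu.\]
Since $f_T=2^{-k}\sum_{S\in\mathcal T_k}f_S$, the lemma follows from \eqref{eq:increment}.
\end{proof}

\begin{lemma}\label{lem:find-tree}
Let $\sigma\in\PP(\R)$ be non-atomic, and let $0<\eta,\gamma<1$ and $N\ge0$. There is $\delta>0$ such that every Borel set $S$ with $\sigma(S)\ge\gamma$ contains a $\delta$-separated $\eta$-tree of height $N$.
\end{lemma}
\begin{proof}
We use induction on $N$, for all $\gamma$ simultaneously. The case $N=0$ is trivial. Choose $a>0$ such that every interval of length $3a$ has $\sigma$-measure less than $\gamma/2$. Next choose disjoint intervals $I_1,\ldots,I_M$ of length $\eta a$ whose union has $\sigma$-measure at least $1-\gamma/4$. These choices do not depend on $S$.

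The intervals with $\sigma(S\cap I_j)\ge\gamma/(4M)$ have total $\sigma$-measure at least $\gamma/2$, so two of them are at distance at least $a$. By induction, the part of $S$ in each of these two contains a $\delta'$-separated $\eta$-tree of height $N-1$, with $\delta'$ independent of $S$. The union of the two trees is as required, with $\delta=\min\{a,\delta'\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}\textup{(a)}]
Take $\eta,N$ as in Lemma \ref{lem:tree}, and take $\delta$ from Lemma \ref{lem:find-tree} with $\gamma=\varepsilon/2$. For $|u|\ge1/\delta$, let
\[S=\{s:|\widehat\mu(su)|>\Omega_\mu(\varepsilon)+\varepsilon/2\}.\]
If $\sigma(S)\ge\varepsilon/2$, then $uS$ contains a $1$-separated $\eta$-tree of height $N$, contrary to Lemma \ref{lem:tree}. So $\sigma(S)<\varepsilon/2$, and \eqref{eq:average} follows.

Letting $\varepsilon\to0$, we get $R(\sigma\boxtimes\mu)\le\rho(\mu)$. Now take a non-atomic $\sigma\in\PP(F)$ and let $\mu$ range over $\PP(\phi(E))$. This gives $R(F\cdot\phi(E))\le\rho(\phi(E))=\rho(E)$.
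\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
By Lemma \ref{lem:invariance}, we may assume that $\phi$ is the identity. Let $V$ be the union of all open intervals $I$ with rational endpoints such that $E\cap I$ is covered by countably many lacunary compact sets. Then $E\cap V$ has such a cover too, so the compact set $E'=E\setminus V$ is nonempty.

If the interior of a compact interval $I$ meets $E'$, then $\rho(E'\cap I)=0$. Indeed, otherwise $E\cap I\subset(E\cap V)\cup(E'\cap I)$ would have such a cover, and the interior of $I$ would lie in $V$.

Let $F$ be uncountable and compact, let $F'\subset F$ be a nonempty perfect set, and put $S=F'\cdot E'$. Suppose that the interior of a compact interval $I$ contains $sx$, where $s\in F'$ and $x\in E'$. Choose compact intervals $I_1,I_2$ centred at $s,x$ with $I_1\cdot I_2\subset I$. Then $F'\cap I_1$ is uncountable and $\rho(E'\cap I_2)=0$, so Theorem \ref{thm:exact}(a) gives $R(S\cap I)=0$. By Lemma \ref{lem:local}, $S$ is an $M_0$-set, and hence so is $F\cdot E$.

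Finally, suppose that $F$ is countable and that $F\cdot E$ carries a Rajchman measure. This measure gives positive mass to $sE$ for some $s\in F\setminus\{0\}$. Restricting and rescaling it, we see that $E$ is an $M_0$-set. This proves \eqref{eq:iff}.
\end{proof}

\section{On lacunary sets and their generic $C^1$ images}\label{sec:lower}
In this section we prove Theorems \ref{thm:exact}(b) and \ref{thm:main}(b). The main step is Proposition \ref{prop:straighten}, for which we need two lemmas. The first converts the condition $\rho(E)>c$, which concerns all measures on $E$, into a pointwise statement.

\begin{lemma}\label{lem:cover}
Let $0<c<\rho(E)$ and $0<\kappa\le1/2$. There are scales $1\ge r_1>\cdots>r_N>0$ with $r_{n+1}\le\kappa^2r_n$, weights $\lambda_n>0$ with $\sum_n\lambda_n=1$, and sets $A_n\subset E$ omitting $(\kappa r_n,r_n)$, such that
\[\sum_{n=1}^N\lambda_n\one_{A_n}(x)\ge c\qquad(x\in E).\]
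\end{lemma}
\begin{proof}
Choose $\gamma>0$ with $c+2\gamma<\rho(E)$ and an integer $H\ge\gamma^{-2}$. For $j\ge1$, put
\[G_j=(\kappa^{2(j+1)H},\kappa^{2jH-1}).\]
Let $\mathcal H_j$ be the set of continuous functions $h:E\to[0,1]$ for which $\{h>0\}$ omits $G_j$, and let $\mathcal H=\bigcup_j\mathcal H_j$.

If $\varepsilon<\kappa^{4H+1}$ and $r\le1$, then $(\varepsilon r,r)$ contains the closure of some $G_j$. Hence, for each $\mu\in\PP(E)$, there is a closed set $A$ with $\mu(A)>c+2\gamma$ which has a neighbourhood omitting some $G_j$. It follows that $\int h\,d\mu>c+2\gamma$ for some $h\in\mathcal H$.

We deduce that the convex hull of $\mathcal H$ meets the open convex set $\{f\in C(E):f>c+2\gamma\}$. Otherwise the Hahn--Banach theorem would separate the two sets by a nonzero functional, which is necessarily positive. After normalization, this would be a measure $\mu\in\PP(E)$ with $\int h\,d\mu\le c+2\gamma$ for all $h\in\mathcal H$.

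So there is a finite convex combination $\sum_j\Lambda_jf_j>c+2\gamma$, where $\Lambda_j>0$ and $f_j$ is a convex combination of members of $\mathcal H_j$. With $B_j=\{f_j\ge\gamma\}$, we have $\sum_j\Lambda_j\one_{B_j}\ge c+\gamma$ on $E$. For these $j$ and $jH\le n<(j+1)H$, put $r_n=\kappa^{2n}$, $\lambda_n=\Lambda_j/H$ and
\[A_n=\{x\in B_j:|x-y|\notin(\kappa r_n,r_n)\text{ for all }y\in B_j\}.\]
Clearly $A_n$ omits $(\kappa r_n,r_n)$.

Suppose that $x\in B_j$ lies outside $A_n$ for $p$ values of $n$ in this range. For each of them, choose $y_n\in B_j$ with $\kappa r_n<|x-y_n|<r_n$. For $n<n'$ we have $\kappa^2r_n<|y_n-y_{n'}|<2r_n$, so $|y_n-y_{n'}|\in G_j$. Each member of $\mathcal H_j$ is therefore positive at no more than one $y_n$, and $p\gamma\le\sum_nf_j(y_n)\le1$. Thus $p\le\gamma H$, and
\[\sum_n\lambda_n\one_{A_n}\ge(1-\gamma)\sum_j\Lambda_j\one_{B_j}\ge(1-\gamma)(c+\gamma)\ge c.\]
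It remains to relabel the indices.
\end{proof}

The weights $\lambda_n$ may be very irregular. The second lemma, a discrete form of the estimate for the Marcinkiewicz integral, allows us to discard the troublesome ones.

\begin{lemma}\label{lem:weights}
Let $\lambda_1,\ldots,\lambda_N>0$ have sum $1$, let $t_0=0$ and $t_n=\lambda_1+\cdots+\lambda_n$, and let $\gamma>0$. There is $\mathcal R\subset\{1,\ldots,N\}$ such that $\sum_{n\notin\mathcal R}\lambda_n\le\gamma$ and
\[\sum_{k\in\mathcal R,\ k>m}\frac{\lambda_k^2}{(t_k-t_m)^2}\le\frac2\gamma\qquad(0\le m\le N).\]
\end{lemma}
\begin{proof}
Put $\Delta_n=\sum_{k\ge n}\lambda_k^2/(t_k-t_{n-1})^2$. Since
\[\sum_{n\le k}\frac{\lambda_n}{(t_k-t_{n-1})^2}\le\frac1{\lambda_k}+\int_0^{t_{k-1}}\frac{dt}{(t_k-t)^2}\le\frac2{\lambda_k},\]
we have $\sum_n\lambda_n\Delta_n\le2$. Let $\mathcal R=\{n:\Delta_n\le2/\gamma\}$. The first assertion is Markov's inequality. The sum in the second is either empty or at most $\Delta_n$, where $n$ is the least element of $\mathcal R$ greater than $m$.
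\end{proof}

\begin{proposition}\label{prop:straighten}
Let $0<c<\rho(E)$ and $\theta>0$. There are a smooth function $\psi:\R\to\R$ with $|\psi|\le\theta$ and $|\psi'|\le\theta$, real numbers $q_1,\ldots,q_N\ge1/\theta$, and a probability vector $(\lambda_1,\ldots,\lambda_N)$, such that
\[\sum_{n:\ \|q_n(x+\psi(x))\|<\theta}\lambda_n\ge c\qquad(x\in E).\]
\end{proposition}
\begin{proof}
Choose $\gamma>0$ with $c+2\gamma<\rho(E)$, and then $\beta>0$ with
\begin{equation}\label{eq:beta}
\beta^2\le\gamma^3/5000,\qquad\beta\le\theta/8.
\end{equation}
Apply Lemma \ref{lem:cover} with $c+2\gamma$ in place of $c$ and with $\kappa=\beta^4$. Let $t_n$ and $\mathcal R$ be given by Lemma \ref{lem:weights}. Put
\[\ell_n=\beta^2r_n,\qquad h_n=\beta^3r_n,\qquad q_n=1/h_n.\]
Note that $r_{n+1}\le\beta^8r_n$ and $q_n\ge1/\theta$.

\smallskip
\textbf{Step 1. A nested family of intervals.}
For $n\in\mathcal R$, the set $A_n$ splits into finitely many clusters of diameter at most $\beta^4r_n$ with mutual distances at least $r_n$. We call them the clusters of \textit{level} $n$, and choose a \textit{centre} $x_C$ in each cluster $C$. There are no clusters of level $n\notin\mathcal R$.

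The open intervals of radius $r_k/4$ about the centres of level $k$ are at least $r_k/2$ apart. Hence every closed interval of length $r_k$ contains a closed interval of length $r_k/4$ that misses all of them. Since $\ell_n\ge r_{n+1}$ and $r_k/4\ge r_{k+1}$, we can use this successively for $k=n+1,\ldots,N$. For each cluster $C$ of level $n$ we thus find
\[a_C\in[x_C-3\ell_n,x_C-2\ell_n],\qquad b_C\in[x_C+2\ell_n,x_C+3\ell_n]\]
at distance at least $r_k/4$ from every centre of every level $k>n$. We call $I_C=(a_C,b_C)\supset C$ an interval of level $n$. The only interval of level $0$ is a bounded open interval $I_0$ containing the $1$-neighbourhood of $E$.

Let $Z_n$ be the set of endpoints of the intervals of level at most $n$. For the clusters $C$ of level $n$, the intervals $(x_C-r_n/4,x_C+r_n/4)\supset I_C$ are pairwise disjoint and miss $Z_{n-1}$. This has two consequences. First, the intervals of level $n$ are pairwise disjoint, and each of them is contained in or disjoint from any interval of lower level. Second, their union $W_n$ satisfies
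\begin{equation}\label{eq:density}
|W_n\cap U|\le12\beta^2|U|\quad\text{for every component }U\text{ of }I_0\setminus Z_{n-1},
\end{equation}
because $|I_C|\le6\beta^2r_n$. Write $\omega_n=\one_{W_n}$.

\smallskip
\textbf{Step 2. Selection of intervals.}
Let $I$ be an interval of level $m$. For $x\in I$, let $\tau_I(x)$ be the least $n\in\{m+1,\ldots,N\}$ with
\begin{equation}\label{eq:stop}
\sum_{m<k\le n}\lambda_k\omega_k(x)>\gamma(t_n-t_m),
\end{equation}
and let $\tau_I(x)=\infty$ if there is none. If $\tau_I(x)=n$, then $\omega_n(x)=1$ by minimality, so $x$ lies in an interval $I'\subset I$ of level $n$. The functions $\omega_1,\ldots,\omega_n$ are constant on $I'$, so $\tau_I=n$ on $I'$. We call such an $I'$ a \textit{child} of $I$. The children of $I$ are pairwise disjoint, and their union is $\{\tau_I<\infty\}$. We claim that
\begin{equation}\label{eq:children}
|\{x\in I:\tau_I(x)<\infty\}|\le|I|/12.
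\end{equation}

We follow the proof of the H\'ajek--R\'enyi inequality \cite{HR}. Give $I$ normalized Lebesgue measure. For $k\ge m$, let $\mathcal F_k$ be generated by the components of $I\setminus Z_k$, finite sets being ignored. Then $\omega_k$ is $\mathcal F_k$-measurable, and $p_k=\mathbb E(\omega_k\mid\mathcal F_{k-1})\le12\beta^2$ for $k>m$, by \eqref{eq:density}. Also $\omega_k=p_k=0$ for $k\notin\mathcal R$. By Lemma \ref{lem:weights}, the martingale
\[X_n=\sum_{m<k\le n}\frac{\lambda_k(\omega_k-p_k)}{t_k-t_m}\]
satisfies $\mathbb EX_N^2\le24\beta^2/\gamma$. Summation by parts gives
\[\sum_{m<k\le n}\lambda_k(\omega_k-p_k)=(t_n-t_m)X_n-\sum_{m<k<n}\lambda_{k+1}X_k\le2(t_n-t_m)\max_k|X_k|.\]
Since $p_k\le\gamma/2$, inequality \eqref{eq:stop} forces $\max_k|X_k|>\gamma/4$. By Kolmogorov's maximal inequality for martingales, this event has probability at most $384\beta^2/\gamma^3$. By \eqref{eq:beta}, this is at most $1/12$, which proves \eqref{eq:children}.

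We \textit{select} $I_0$, its children, their children, and so on. A cluster $C$ is selected if $I_C$ is. For a selected cluster $C$, let $Y_C$ be $I_C$ with its children removed. Two distinct selected intervals are disjoint unless one descends from the other. Therefore the sets $Y_C$ are pairwise disjoint.

\smallskip
\textbf{Step 3. Construction of $\psi$.}
Let $C$ be a selected cluster of level $n$. By \eqref{eq:children}, $|I_C\setminus Y_C|\le\ell_n/2$. Hence both sets
\[Y_C^-=Y_C\cap[x_C-2\ell_n,x_C-\ell_n],\qquad Y_C^+=Y_C\cap[x_C+\ell_n,x_C+2\ell_n]\]
have measure at least $\ell_n/2$. Define
\[\psi_C(x)=\frac{|Y_C^-\cap(-\infty,x]|}{|Y_C^-|}-\frac{|Y_C^+\cap(-\infty,x]|}{|Y_C^+|}.\]
This Lipschitz function satisfies $0\le\psi_C\le\one_{I_C}$, $\psi_C(x_C)=1$ and $|\psi_C'|\le(2/\ell_n)\one_{Y_C}$ almost everywhere.

Proceeding by increasing level, choose $\alpha_C\in[0,h_n)$ for each selected cluster $C$ of level $n$ so that
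\[x_C+\sum_{C'\text{ selected, of level}\le n}\alpha_{C'}\psi_{C'}(x_C)\in h_n\Z.\]
This is possible because $\psi_C(x_C)=1$, while the other functions of level $n$ vanish at $x_C$. Put $\psi_0=\sum_C\alpha_C\psi_C$. Since the sets $Y_C$ are disjoint and $h_n/\ell_n=\beta$,
\[|\psi_0'|\le2\beta\quad\text{a.e.},\qquad0\le\psi_0\le\sum_nh_n\le2\beta^3.\]

Let $x$ belong to a selected cluster $C$ of level $n$. The levels greater than $n$ contribute at most $\sum_{k>n}h_k\le2\beta^8h_n$ to $\psi_0(x_C)$. Moreover,
\[|x+\psi_0(x)-x_C-\psi_0(x_C)|\le2\beta^4r_n=2\beta h_n.\]
Hence $\|q_n(x+\psi_0(x))\|\le4\beta\le\theta/2$. Let $\psi$ be a mollification of $\psi_0$ with $\|\psi-\psi_0\|_\infty<\theta/(2q_N)$. Then $|\psi|,|\psi'|\le\theta$, and
\begin{equation}\label{eq:lattice}
\|q_n(x+\psi(x))\|<\theta\quad\text{whenever }x\text{ is in a selected cluster of level }n.
\end{equation}

\smallskip
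\textbf{Step 4. The weight of the selected levels.}
Fix $x\in E$. Let $0=m_0<m_1<\cdots<m_p$ be the levels of the selected intervals containing $x$, and put $m_{p+1}=N+1$. By the definition of the stopping times,
\[\sum_{m_i<k<m_{i+1}}\lambda_k\omega_k(x)\le\gamma(t_{m_{i+1}-1}-t_{m_i})\qquad(0\le i\le p).\]
So the indices $k\notin\{m_1,\ldots,m_p\}$ with $\omega_k(x)=1$ have total weight at most $\gamma$.

The indices $n$ with $x\in A_n$ have total weight at least $c+2\gamma$. Those outside $\mathcal R$ have total weight at most $\gamma$, and the others satisfy $\omega_n(x)=1$. Therefore the indices $n\in\{m_1,\ldots,m_p\}$ with $x\in A_n$ have total weight at least $c$. For each of them, the cluster of level $n$ containing $x$ is selected, since intervals of the same level are disjoint. The proposition now follows from \eqref{eq:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}\textup{(b)}]
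Uncountable sets are residual in $\mathcal K$. By part (a), it is enough to show that $R(F\cdot\phi(E))\ge\rho(E)$ on a residual set, and we may assume that $\rho(E)>0$.

For $0<c<\rho(E)$ and $L\in\mathbb N$, let $\mathcal U(c,L)$ be the set of pairs $(\phi,F)$ for which there are finitely many frequencies $\xi_j\ge L$ and weights $w_j\ge0$, with $\sum_jw_j\le1$, such that
\begin{equation}\label{eq:cosine}
\sum_jw_j\cos(2\pi\xi_jz)>c\qquad(z\in F\cdot\phi(E)).
\end{equation}
By compactness, $\mathcal U(c,L)$ is open. We show that it is dense.

Let $\phi_0\in\mathcal D$, and let $F$ be a nonempty finite subset of $p^{-1}\Z$ for some $p\in\mathbb N$. Such pairs are dense in $\mathcal D\times\mathcal K$. Choose $b\ge1$ with $|ps|\le b$ for all $s\in F$. Choose $c'\in(c,\rho(E))$ and an integer $M\ge2$ with $c'-2/M>c$. The normalized Fej\'er kernel is
\[P(t)=\Bigl|\frac1M\sum_{k=0}^{M-1}e(kt)\Bigr|^2=\frac1M+\sum_{k=1}^{M-1}v_k\cos(2\pi kt),\qquad v_k\ge0,\quad\sum_kv_k\le1.\]
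Let $0<\theta<1/L$ be so small that $P(t)\ge1-1/M$ whenever $\|t\|\le b\theta$.

Apply Proposition \ref{prop:straighten} to the set $\phi_0(E)$ and the constant $c'$, which is allowed by Lemma \ref{lem:invariance}. Put $\phi=\phi_0+\psi\circ\phi_0\in\mathcal D$. For $z=s\phi(x)$ with $s\in F$ and $x\in E$, we have $\|pq_nz\|\le b\|q_n\phi(x)\|$. Since $P\ge0$, it follows that $\sum_n\lambda_nP(pq_nz)\ge c'(1-1/M)$. Hence
\[\sum_{n,k}\lambda_nv_k\cos(2\pi kpq_nz)\ge c'-\frac2M>c.\]
Thus $(\phi,F)\in\mathcal U(c,L)$. As $\theta\to0$, we have $\phi\to\phi_0$ in $C^1(J)$, and density follows.

Now let $(\phi,F)$ belong to $\mathcal U(c,L)$ for all rational $c\in(0,\rho(E))$ and all $L$. Integrating \eqref{eq:cosine} against any $\nu\in\PP(F\cdot\phi(E))$, we obtain $\sup_{\xi\ge L}|\widehat\nu(\xi)|>c$. Therefore $R(\nu)\ge\rho(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
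Write $E=\bigcup_jE_j$, where each $E_j$ is compact and lacunary. By Theorem \ref{thm:exact}(b), a residual set of pairs $(\phi,F)$ satisfies $R(F\cdot\phi(E_j))>0$ for all $j$. A Rajchman measure on $F\cdot\phi(E)$ would give positive mass to some $F\cdot\phi(E_j)$, and its normalized restriction to that set would be Rajchman. This is impossible for such a pair. The last assertion of the theorem follows, because $F$ can also be taken to be a Cantor set.
\end{proof}

\section{On uniformly perfect sets and self-affine sets}\label{sec:affine}
This section contains the proof of Theorem \ref{thm:applications}. In both parts we construct one measure $\mu$ on $E$ such that $\sigma\boxtimes\mu$ is Rajchman for every non-atomic $\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:applications}\textup{(a)}]
Let $c$ be the constant in the definition of uniform perfectness, and put $r_n=(c/4)^n\diam E$. Starting from any $x_\varnothing\in E$, choose points $x_w\in E$ indexed by binary words. If $w$ has length $n$, let $x_{w0}=x_w$ and choose $x_{w1}$ with $cr_n\le|x_{w1}-x_w|\le r_n$.

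Each infinite binary sequence determines a limit point in $E$, which lies within $\frac43r_n$ of the point indexed by its first $n$ symbols. If two sequences first differ in position $n+1$, the distance between their limit points therefore lies in $[cr_n/3,3r_n]$. Let $\mu$ be the image of the fair coin-tossing measure.

Suppose that $A$ omits $(\varepsilon r,r)$, and that this interval contains $[cr_n/3,3r_n]$ for $k$ values of $n\ge0$. Two sequences whose limit points lie in $A$ cannot first differ in any of the $k$ corresponding positions. So the symbols in those positions are determined by the remaining ones, and $\mu(A)\le2^{-k}$. As $\varepsilon\to0$, we can take $k\to\infty$ uniformly in $r\le1$. Hence $\rho(\mu)=0$, and Theorem \ref{thm:exact}(a) gives the product property. The equivalence \eqref{eq:iff} follows as in the last paragraph of Section \ref{sec:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:applications}\textup{(b)}]
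Suppose first that $E\subset\{x:\langle x,v\rangle=t\}$ with $|v|=1$, and let $F$ be the middle-third Cantor set. A Rajchman measure on $F\cdot E$ would project to a Rajchman measure on $tF$. This is impossible, since $F$ is a $U$-set.

Now suppose that $E$ lies in no hyperplane. Let $\mu=\sum_ip_i\,\mu\circ f_i^{-1}$ be a self-affine measure with $p:=\min_ip_i>0$. For a unit vector $v$, let $\mu_v$ be the image of $\mu$ under $\pi_v(x)=\langle x,v\rangle$. Put
\[a=\min_i\|M_i^{-1}\|^{-1},\qquad w=\min_{|v|=1}\diam\pi_v(E)>0,\]
\[g(t)=\sup\{\mu_v(B):|v|=1,\ B\text{ closed},\ \diam B\le t\}.\]
For a word $\mathbf i=i_1\cdots i_n$, let $f_{\mathbf i}=f_{i_1}\circ\cdots\circ f_{i_n}$, with linear part $M_{\mathbf i}$. We use repeatedly that the projection under $\pi_v$ of $\mu\circ f_{\mathbf i}^{-1}$ is a translated copy of some $\mu_{v'}$, scaled by $|M_{\mathbf i}^Tv|$.

Choose $n$ such that $\diam f_{\mathbf i}(E)<w/4$ for all words of length $n$. A set of diameter at most $w/2$ misses at least one of the sets $\pi_vf_{\mathbf i}(E)$, and $|M_{\mathbf i}^Tv|\ge a^n$. Hence
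\[g(t)\le(1-p^n)\,g(a^{-n}t)\qquad(0<t\le w/2),\]
which implies that $g(t)\to0$ as $t\to0$.

Fix $D>\max\{1,\diam E\}$, and let $A$ be a closed set omitting $(\varepsilon r,r)$, where $r\le1$. Iterate the identity for $\mu$, stopping each word the first time that $|M_{\mathbf i}^Tv|\le r/D$. For a stopped word we have $|M_{\mathbf i}^Tv|\ge ar/D$ and $\diam\pi_vf_{\mathbf i}(E)<r$. So $A\cap\pi_vf_{\mathbf i}(E)$ has diameter at most $\varepsilon r$. Summing over the stopped words, we obtain
\[\sup_{|v|=1}\Omega_{\mu_v}(\varepsilon)\le g(D\varepsilon/a).\]
For a non-atomic $\sigma\in\PP(F)$, inequality \eqref{eq:average} now gives
\[|\widehat{\sigma\boxtimes\mu}(uv)|\le\int|\widehat{\mu_v}(su)|\,d\sigma(s)\le g(D\varepsilon/a)+\varepsilon\qquad(|v|=1,\ u\ge u_0(\sigma,\varepsilon)).\]
Thus $\sigma\boxtimes\mu$ is a Rajchman measure on $F\cdot E$.
\end{proof}

\section{On homogeneous Moran sets with arbitrary digit sets}\label{sec:moran}
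We now prove Theorem \ref{thm:moran} and give the two examples announced in the introduction. Each $\Omega_k(\varepsilon)$ is non-decreasing in $\varepsilon$, so the limit in \eqref{eq:digit} exists. We denote it by $\rho^*$. For $l\ge0$, let $K_l=\{\sum_{k>l}d_k/Q_k:d_k\in D_k\}$.

\begin{lemma}\label{lem:moran-upper}
If $\rho^*=0$, then $\rho(K_l)=0$ for every $l\ge0$.
\end{lemma}
\begin{proof}
Fix $n\ge1$, and choose $\varepsilon$ with $\sup_k\Omega_k(\varepsilon)\le2^{-n}$. Let $p_k\in\PP(D_k)$ attain the minimum defining $\Omega_k(\varepsilon)$ if $m_k\ge1/\varepsilon$, and let $p_k$ be uniform otherwise. Let $\mu\in\PP(K_l)$ be the law of $\sum_{k>l}d_k/Q_k$, where the digits are independent with laws $p_k$.

Let $A$ be a closed set omitting $(\varepsilon^{n+2}r/Q_l,r)$, where $r\le1$. Then $A$ omits $(a,b)$, where $b=r/Q_l$ and $a=\varepsilon^{n+2}b$. The intervals $J_k=[1/Q_k,1/Q_{k-1}]$, $k>l$, divide $[a,b]$ into pieces.

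\textbf{Case 1.} Some piece $J_k\cap[a,b]$ has endpoints with ratio at least $1/\varepsilon$. Then $m_k\ge1/\varepsilon$. Fix all digits except $d_k$. The values of $d_k$ for which the sum lies in $A$ form a set omitting $(a',a'/\varepsilon)$ for some $1\le a'\le\varepsilon m_k$. Hence $\mu(A)\le\Omega_k(\varepsilon)\le2^{-n}$.

\textbf{Case 2.} Every piece has ratio less than $1/\varepsilon$. Then there are at least $n+3$ pieces, so $[a,b]$ contains $n+1$ consecutive intervals $J_{i+1},\ldots,J_{i+n+1}$. The corresponding $p_k$ are uniform. Distinct choices of $(d_{i+1},\ldots,d_{i+n})$ give sums whose distance lies in $[1/Q_{i+n},1/Q_i)\subset(a,b)$. When the other digits are fixed, at most one choice therefore gives a point of $A$. Again $\mu(A)\le2^{-n}$.

Thus $\rho(K_l)\le\rho(\mu)\le2^{-n}$ for every $n$.
\end{proof}

\begin{lemma}\label{lem:moran-lower}
We have $\rho(K)\ge\rho^*/2$.
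\end{lemma}
\begin{proof}
Let $\mu\in\PP(K)$, $0<\varepsilon<1/8$ and $m_k\ge1/\varepsilon$. For $A\subset D_k$, put
\[\widetilde A=Q_k^{-1}(A+m_k\Z+[0,1]).\]
Partition $K$ into Borel sets $B_d\subset\widetilde{\{d\}}$, $d\in D_k$, and put $p(d)=\mu(B_d)$. There is a set $A\subset D_k$ with $p(A)\ge\Omega_k(\varepsilon)$ which omits $(a,a/\varepsilon)$ for some $1\le a\le\varepsilon m_k$.

One of the sets $A\cap[0,m_k/2)$ and $A\cap[m_k/2,m_k)$, say $A'$, has $p(A')\ge\Omega_k(\varepsilon)/2$. Distinct translates of $A'$ by $m_k\Z$ are at distance at least $m_k/2\ge a/(2\varepsilon)$. Hence the closed set $\widetilde{A'}$ omits $(2a/Q_k,\ a/(4\varepsilon Q_k))$, and $a/(4\varepsilon Q_k)\le1$. It follows that $\Omega_\mu(8\varepsilon)\ge\Omega_k(\varepsilon)/2$. Now take the supremum over $k$ and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moran}]
If $\rho^*>0$, then $K$ is lacunary by Lemma \ref{lem:moran-lower}. Conversely, suppose that $K$ is $\sigma$-lacunary. By Baire's theorem, some lacunary compact set contains a nonempty relatively open subset of $K$, and hence a translate of some $K_l$. Then $\rho(K_l)>0$, so $\rho^*>0$ by Lemma \ref{lem:moran-upper}. Thus \eqref{eq:digit} holds exactly when $K$ is not $\sigma$-lacunary, and Theorem \ref{thm:main} applies.

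Finally, suppose that $\#D_k\ge cm_k$ for all $k$. Let $A\subset D_k$ omit $(a,a/\varepsilon)$, where $1\le a\le\varepsilon m_k$. A half-open interval of length $a/\varepsilon$ contains at most $a+1\le2a$ points of $A$, and at most $2\varepsilon m_k/a$ such intervals are needed to cover $D_k$. So $\#A\le4\varepsilon m_k$. Taking $p$ uniform gives $\Omega_k(\varepsilon)\le4\varepsilon/c$, and \eqref{eq:digit} follows.
\end{proof}

\begin{example}[Failure of the two-scale estimate]\label{ex:two-scale}
Let $(a_k,b_k)$ run through all pairs of positive integers, each pair occurring infinitely often. Choose $m_k\ge200\max\{a_k,b_k\}$, and put
\[D_k=\{0\le d<m_k:\|a_kd/m_k\|\le1/8,\ \|b_kd/m_k\|\le1/8\}.\]
Divide $\R^2/\Z^2$ into $64$ equal squares. One of them contains $(a_kd/m_k,b_kd/m_k)$ for at least $m_k/64$ values of $d$. Taking differences modulo $m_k$, we get $\#D_k\ge m_k/64$. For $x\in K$,
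\[\|a_kQ_{k-1}x\|\le\tfrac18+\tfrac1{200},\qquad\|b_kQ_{k-1}x\|\le\tfrac18+\tfrac1{200}.\]
In particular, $K$ is an $H$-set, and hence a $U$-set by Rajchman's theorem (see \cite{KL}). By Theorem \ref{thm:moran}, it satisfies \eqref{eq:iff}.

Let $\Lambda$ be the set of $\tau>0$ such that $|\tau a_k-b_k|Q_{k-1}<1/200$ for infinitely many $k$. It is a $G_\delta$ set containing the positive rationals, so it is uncountable. For $\tau\in\Lambda$, such an index $k$, and $u=a_kQ_{k-1}$, both $\|ux\|$ and $\|\tau ux\|$ are less than $1/6$ on $K$. Hence $|\widehat\mu(u)\widehat\mu(\tau u)|\ge1/4$ for every $\mu\in\PP(K)$. So no measure on $K$ satisfies \eqref{eq:two-scale}.
\end{example}

\begin{example}[Necessity of the change of variable]\label{ex:random}
The instability of $M_0$-sets under differentiable maps goes back to Kaufman \cite{Kau73}. The following standard random construction gives the example we need.

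For a finite set $D$, write $P_D(t)=\frac1{\#D}\sum_{d\in D}e(-dt)$. Form $D$ by choosing $\lfloor m^{1/4}\rfloor$ independent uniform elements of $\{0,\ldots,m-1\}$. With probability tending to $1$ as $m\to\infty$, these elements are $m^{1/4}$-separated modulo $m$, and
\[\|P_D-P_{\{0,\ldots,m-1\}}\|_\infty\le m^{-1/10}.\]
The first assertion follows from a union bound over pairs. The second follows from Hoeffding's inequality at the points $j/m^2$, since the derivative of the difference is at most $4\pi m$ in modulus.

Choose large $m_k\ge2^k$ and digit sets $D_k$ with these two properties. Then $K$ omits $(1/Q_k,(m_k^{1/4}-1)/Q_k)$ for every $k$, so $\rho(K)=1$. Let $\nu_k$ be the law of $\sum_{j\le k}d_j/Q_j+y/Q_k$, where the variables are independent, $d_j$ is uniform on $D_j$, and $y$ is uniform on $[0,1]$. Replacing $D_k$ by the full digit set turns $\nu_k$ into $\nu_{k-1}$, so $\|\widehat\nu_k-\widehat\nu_{k-1}\|_\infty\le m_k^{-1/10}$. These bounds are summable, and each $\nu_k$ is absolutely continuous. Hence the weak limit of the $\nu_k$ is a Rajchman measure on $K$. Thus $K$ has the product property, although by Theorem \ref{thm:main}(b) some of its $C^1$-diffeomorphic images do not.
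\end{example}

Theorem \ref{thm:main} leaves only the part of Question \ref{ques} that depends on the position of the set and not on its bi-Lipschitz class.

\begin{question}
Which $\sigma$-lacunary compact sets have the product property? In particular, can the Moran sets with $\rho^*>0$ that have it be described by an explicit arithmetic condition on their digit sets?
\end{question}

\begin{thebibliography}{99}
\bibitem{BLT} A. Backus, J. Leng and Z. Tao, \emph{The fractal uncertainty principle via Dolgopyat's method in higher dimensions}, arXiv:2302.11708.
\bibitem{BKS} S. Baker, O. Khalil and T. Sahlsten, \emph{Fourier decay from $L^2$-flattening}, arXiv:2407.16699.
\bibitem{Bre} J. Br\'emont, \emph{Self-similar measures and the Rajchman property}, Ann. H. Lebesgue \textbf{4} (2021), 973--1004.
\bibitem{DSR} G. Debs and J. Saint Raymond, \emph{Ensembles bor\'eliens d'unicit\'e et d'unicit\'e au sens large}, Ann. Inst. Fourier (Grenoble) \textbf{37} (1987), no. 3, 217--239.
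\bibitem{DJ} S. Dyatlov and L. Jin, \emph{Dolgopyat's method and the fractal uncertainty principle}, Anal. PDE \textbf{11} (2018), 1457--1485.
\bibitem{FWZ} Y.-S. Fu, X.-G. Wang and M. Zhu, \emph{Arithmetic product theorems on self-similar sets of uniqueness and homogeneous Moran sets}, arXiv:2611.04956.
\bibitem{HR} J. H\'ajek and A. R\'enyi, \emph{Generalization of an inequality of Kolmogorov}, Acta Math. Acad. Sci. Hungar. \textbf{6} (1955), 281--283.
\bibitem{Kau67} R. Kaufman, \emph{A functional method for linear sets}, Israel J. Math. \textbf{5} (1967), 185--187.
\bibitem{Kau73} R. Kaufman, \emph{Topics on Kronecker sets}, Ann. Inst. Fourier (Grenoble) \textbf{23} (1973), no. 4, 65--74.
\bibitem{KL} A. S. Kechris and A. Louveau, \emph{Descriptive Set Theory and the Structure of Sets of Uniqueness}, London Math. Soc. Lecture Note Ser. 128, Cambridge Univ. Press, 1987.
\bibitem{Kh} O. Khalil, \emph{Exponential mixing via additive combinatorics}, arXiv:2305.00527.
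\bibitem{LS} J. Li and T. Sahlsten, \emph{Trigonometric series and self-similar sets}, J. Eur. Math. Soc. \textbf{24} (2022), 341--368.
\bibitem{OSS} T. Orponen, N. de Saxc\'e and P. Shmerkin, \emph{On the Fourier decay of multiplicative convolutions}, arXiv:2309.03068.
\bibitem{RS} E. Rossi and P. Shmerkin, \emph{On measures that improve $L^q$ dimension under convolution}, Rev. Mat. Iberoam. \textbf{36} (2020), 2217--2236.
\bibitem{VY} P. P. Varj\'u and H. Yu, \emph{Fourier decay of self-similar measures and self-similar sets of uniqueness}, Anal. PDE \textbf{15} (2022), 843--858.
\end{thebibliography}

\end{document}
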